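\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global existence in the 3D Pitaevskii model]{A short proof of global existence in the 3D Pitaevskii model}
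\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Pitaevskii's model of superfluidity, in which a nonlinear Schr\"odinger equation exchanges mass and momentum with an incompressible viscous fluid of variable density. Jang, Jayanti, and Kukavica proved that small data on $\T^3$ give rise to global weak solutions whose density stays positive. We give a short, self-contained proof, consisting of one application of Schauder's theorem on the whole time axis. By transporting the total density of the two fluids, and by placing the mean of the wavefunction in the linear operator, we avoid decay rates, higher-order energy estimates, maximal $L^r$ regularity, and the Galerkin scheme. We also correct one integrability assertion in the original statement.
\end{abstract}

\maketitle

\section{Introduction and mathematical model}\label{sec:intro}

This article concerns the model of Pitaevskii~\cite{P} for a mixture of a superfluid and a normal fluid. The unknowns are the wavefunction $\psi$ of the former, and the density $\rho$, velocity $u$, and pressure $q$ of the latter. In the form studied in~\cite{JJK2,JJK3}, the equations on $\T^3=\R^3/\Z^3$ read
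\begin{align}
\partial_t\psi+\lambda B\psi&=-\frac1{2i}\Delta\psi+\frac{\mu}{i}\abs{\psi}^p\psi, \tag{c-NLS}\label{NLS}\\
B&=-\frac12\Delta+\frac12\abs{u}^2+iu\cdot\nabla+\mu\abs{\psi}^p, \tag{CPL}\label{CPL}\\
\partial_t\rho+\nabla\cdot(\rho u)&=\Gamma, \tag{c-CON}\label{CON}\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla q-\nu\Delta u+\alpha\rho u&=-J+\lambda\nabla\Im(\bar\psi B\psi)+\frac\mu2\nabla\abs{\psi}^{p+2}, \tag{c-NSE}\label{NSE}\\
\nabla\cdot u&=0, \tag{DIV}\label{DIV}
\end{align}
where
\begin{equation}\label{GammaJ}
\Gamma:=2\lambda\Re(\bar\psi B\psi),\qquad J:=2\lambda\Im(\nabla\bar\psi\,B\psi)
\end{equation}
describe the exchange of mass and momentum. The constants $\lambda$ (coupling), $\mu$ (self-interaction), $\nu$ (viscosity), and $\alpha$ (drag) are positive, and $1\le p<\infty$. We prescribe
\begin{equation}\tag{INI}\label{INI}
(\psi,u,\rho)|_{t=0}=(\psi_0,u_0,\rho_0).
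\end{equation}
Since $\Gamma$ has no sign, the main issue in a global theory is to keep $\rho$ away from zero.

Antonelli and Marcati~\cite{AM} treated a related two-fluid system without mass exchange. For the Pitaevskii model, local weak solutions were constructed by Jayanti and Trivisa~\cite{JT}. Jang, Jayanti, and Kukavica then obtained small-data global solutions, first on $\T^2$ for $p<4$~\cite{JJK2}, and later on $\T^3$ for every $p\ge1$~\cite{JJK3}. The proof in~\cite{JJK3} is the only one of the latter result that we know of. It derives algebraic decay rates for the superfluid mass and for two levels of energy, and inserts them into the maximal $L^r$ regularity estimate of~\cite{PS}, with initial data in a Besov space. The solution itself comes from the semi-Galerkin construction in~\cite[Section~4]{JJK2}.

We show that the construction requires no decay rate. After a rearrangement of the equations, each nonlinear term is bounded on $(0,\infty)$ by H\"older's and Sobolev's inequalities, and the only parabolic problems to be solved are diagonal in Fourier series. A fixed point argument then produces the global solution at once, without a local theory or a continuation argument.

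Several ingredients are borrowed. From~\cite{JJK3} we keep the parabolic form of~\eqref{NLS}, the use of $H^2_x$ for its nonlinear terms, and the control of the density through an $L^1_tL^\infty_x$ norm of a source. The mass and energy balances are those of~\cite{JJK2}, and the conservation of total mass is built into the model~\cite{P}. The transport equation is handled by the commutator argument of DiPerna and Lions~\cite{DL}, which we include. Treating the fluctuation of the density as a force is familiar when the fluctuation is small~\cite{DM,HPZ}, and $L^2$ estimates for the Stokes system with a merely bounded density appear in~\cite{DM}. We admit large fluctuations by using an $L^2$ estimate with constant one, in the spirit of the Cordes condition and of Campanato's near operators~\cite{C}.

Section~\ref{sec:main} contains the theorem, the strategy, and three linear lemmas. The nonlinear estimates and the proof of the theorem are in Section~\ref{sec:proof}.

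\subsection{Notation}
We write $Q_T=(0,T)\times\T^3$ and $\mean{f}=\int_{\T^3}f\,dx$. The norms $L^r_tH^s_x$ and $L^r_tL^s_x$ are taken over $0<t<\infty$, while $L^r_{[0,T]}$ indicates a finite interval. The seminorm of $\dot H^s$ is $\norm{(-\Delta)^{s/2}f}_{L^2}$. A subscript $d$ marks spaces of divergence-free fields, and $\Leray$ is the orthogonal projection of $L^2$ onto $L^2_d$. Unless otherwise indicated, the constants in $\lesssim$ depend only on $\lambda,\mu,\nu,\alpha,p$ and the numbers $m_f,m_i,M_i$ below.

We freely use that $H^2(\T^3)$ is an algebra, that $\norm{f-\mean f}_{H^2}\lesssim\norm{\Delta f}_{L^2}$, and the embeddings
\[
H^1\subset L^4,\qquad H^s\subset L^\infty\quad (s>\tfrac32),\qquad H^1_tL^2_x\cap L^2_tH^2_x\subset C_b([0,\infty);H^1).
\]
Beyond such standard facts, we need Rellich's theorem and Schauder's theorem~\cite[Corollary~11.2]{GT}: \emph{a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.}

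\section{Main result and discussion}\label{sec:main}

\subsection{Weak solutions and the existence theorem}
We work with the notion of solution from~\cite{JJK3}.\footnote{Numbered references to~\cite{JJK2,JJK3} are to the arXiv versions. The sign of the drag term is misprinted in~\cite[Definition~2.1]{JJK3}. We use the sign dictated by~\eqref{NSE} and by the energy equality.}

\begin{mydef}[Weak solutions]\label{def:weak}
A triplet $(\psi,u,\rho)$ is a global weak solution if, for each $T>0$, we have $\psi\in L^2_{[0,T]}H^3_x$, $u\in L^2_{[0,T]}H^2_{d,x}$, $\rho\in L^\infty(Q_T)$, and
\begin{align}
\Big[\int_{\T^3}\psi\bar\varphi\Big]_0^T&=\int_{Q_T}\Big(\psi\,\partial_t\bar\varphi+\frac1{2i}\nabla\psi\cdot\nabla\bar\varphi-(\lambda B\psi+i\mu\abs{\psi}^p\psi)\bar\varphi\Big),\label{weakpsi}\\
\Big[\int_{\T^3}\rho u\cdot\Phi\Big]_0^T&=\int_{Q_T}\Big(\rho u\cdot\partial_t\Phi+(\rho u\otimes u-\nu\nabla u):\nabla\Phi-(\alpha\rho u+J)\cdot\Phi\Big),\label{weaku}\\
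\Big[\int_{\T^3}\rho\sigma\Big]_0^T&=\int_{Q_T}\Big(\rho\,\partial_t\sigma+\rho u\cdot\nabla\sigma+\Gamma\sigma\Big)\label{weakrho}
\end{align}
for all $\varphi\in H^1(Q_T;\C)$, $\sigma\in H^1(Q_T;\R)$, and divergence-free $\Phi\in H^1(Q_T;\R^3)$. The values at $t=0$ are given by~\eqref{INI}.
\end{mydef}

The energy of a solution is
\[
E(t):=\frac12\norm{\sqrt{\rho}\,u}_{L^2_x}^2+\frac12\norm{\nabla\psi}_{L^2_x}^2+\frac{2\mu}{p+2}\norm{\psi}_{L^{p+2}_x}^{p+2}.
\]

\begin{thm}[Global existence]\label{thm:main}
Let $1\le p<\infty$ and $0<m_f<m_i\le M_i<\infty$, and put $M_f:=M_i+m_i-m_f$. There is $\veps_0=\veps_0(\lambda,\mu,\nu,m_i,M_i,m_f,\alpha,p)>0$ with the following property. If $\psi_0\in H^2(\T^3)$, $u_0\in H^1_d(\T^3)$, $m_i\le\rho_0\le M_i$ a.e., and
\begin{equation}\label{small}
\norm{\psi_0}_{H^2_x}^2+\norm{u_0}_{H^1_x}^2\le\veps_0,
\end{equation}
then there is a global weak solution with $m_f\le\rho\le M_f$ and
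\begin{gather}
\psi\in C([0,\infty);H^2)\cap L^{1+\delta}(0,\infty;\dot H^{\frac72+\delta_1}),\qquad \nabla\psi\in L^2(0,\infty;H^2),\label{regpsi}\\
u\in C([0,\infty);H^1_d)\cap L^2(0,\infty;H^2),\label{regu}\\
\rho\in L^\infty([0,\infty)\times\T^3)\cap C([0,\infty);L^s),\label{regrho}
\end{gather}
whenever $0<\delta<\frac13$, $0<\delta_1<\frac2{1+\delta}-\frac32$, and $1\le s<\infty$. For every $t\ge0$,
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\nu\norm{\nabla u}_{L^2_x}^2+\alpha\norm{\sqrt\rho\,u}_{L^2_x}^2+2\lambda\norm{B\psi}_{L^2_x}^2\Big)\,d\tau=E(0).
\end{equation}
If $p<2$, then also $\psi\in L^2(0,\infty;H^3)$.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:main} contains~\cite[Theorem~2.3]{JJK3}, apart from one assertion that needs correcting. There, $\psi\in L^2(0,\infty;H^3)$ is stated for every $p$. With the inhomogeneous norm, this is false for $p\ge2$: by Lemma~\ref{lem:mass}, there are arbitrarily small data for which no solution with the other stated properties lies in $L^2(0,\infty;L^2)$. What is estimated uniformly in time in~\cite{JJK3} is $\norm{D^3\psi}_{L^2_{[0,T]}L^2_x}$, and~\eqref{regpsi} provides this for all $p$. In the other direction, we do not need the restrictions $\delta<\frac1{p-1}$ and $s\le6$ of~\cite{JJK3}.
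\end{rem}

\subsection{The strategy}\label{sec:strategy}
Spatially constant solutions with $u=0$ decay only like $t^{-1/p}$. We rewrite the system so that all the forcing terms vanish on these solutions, which makes their slow decay irrelevant. There is one rearrangement for each equation.

First, \eqref{NLS} gives
\begin{equation}\label{localmass}
\partial_t\abs{\psi}^2=-\Im(\bar\psi\Delta\psi)-\Gamma .
\end{equation}
Hence~\eqref{CON} can be replaced by an equation for the total density $n:=\rho+\abs\psi^2$, namely
\[
\partial_tn+\nabla\cdot(nu)=u\cdot\nabla\abs\psi^2-\Im(\bar\psi\Delta\psi).
\]
The term $2\lambda\mu\abs{\psi}^{p+2}$ in $\Gamma$ has disappeared. To recover $\rho$ from $n$, we only need $\psi$ to stay small.

Second, with $a:=\frac{\lambda+i}2$ and $V(t):=2a\mu\abs{\mean{\psi(t)}}^p$, equation~\eqref{NLS} reads
\begin{equation}\label{NLSV}
\partial_t\psi-a\Delta\psi+V\psi=-\frac\lambda2\abs u^2\psi-i\lambda u\cdot\nabla\psi-2a\mu\big(\abs\psi^p-\abs{\mean\psi}^p\big)\psi .
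\end{equation}
The potential $V$ does not affect the linear estimates, because it is independent of $x$ and $\Re V\ge0$. The last term is controlled by derivatives of $\psi$, and the heat flow makes these integrable in time.

Third, with $D_\alpha:=\partial_t+\alpha$, the non-conservative form of~\eqref{NSE} is
\[
M_fD_\alpha u-\nu\Delta u=\Leray\big((M_f-\rho)D_\alpha u-\rho u\cdot\nabla u-\Gamma u-J\big).
\]
The first term on the right is linear in $u$, but its size is at most $1-m_f/M_f$ times that of $M_fD_\alpha u$. It can therefore be absorbed, provided that the operator on the left is inverted with constant one.

\subsection{Three linear problems}\label{sec:linear}
The wavefunction is measured by
\[
\norm{\phi}_{\X}:=\norm{\phi}_{L^\infty_tH^2_x}+\norm{\nabla\phi}_{L^2_tH^2_x}+\norm{\Delta\phi}_{L^1_tL^\infty_x}.
\]
For the velocity, we use the Hilbert space $\Y:=H^1_tL^2_{d,x}\cap L^2_tH^2_{d,x}$, with
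\[
\norm{v}_{\Y}^2:=\norm{v(0)}_{H^1_x}^2+M_f^2\norm{D_\alpha v}_{L^2_tL^2_x}^2+\nu^2\norm{\Delta v}_{L^2_tL^2_x}^2 .
\]
This is equivalent to the usual norm, since
$\norm{D_\alpha v}_{L^2_tL^2_x}^2+\alpha\norm{v(0)}_{L^2_x}^2=\norm{\partial_tv}_{L^2_tL^2_x}^2+\alpha^2\norm{v}_{L^2_tL^2_x}^2$. In particular,
\begin{equation}\label{Yembed}
\norm{v}_{L^\infty_tH^1_x}+\norm{v}_{L^2_tH^2_x}+\norm{\partial_tv}_{L^2_tL^2_x}\lesssim\norm{v}_{\Y}.
\end{equation}
In the next two lemmas, each Fourier coefficient solves a linear ODE, so the solutions are unique on every time interval. We write $\omega:=4\pi^2\abs k^2$ for $k\in\Z^3$.

\begin{lem}[Heat equation]\label{lem:heat}
Let $V\in L^\infty(0,\infty;\C)$ with $\Re V\ge0$, let $F\in L^1_tH^2_x$, and let $\psi_0\in H^2$. The solution of
\begin{equation}\label{heat}
\partial_t\psi-a\Delta\psi+V\psi=F,\qquad\psi(0)=\psi_0
\end{equation}
belongs to $C([0,\infty);H^2)$ and satisfies $\norm{\psi}_{\X}\lesssim\norm{\psi_0}_{H^2_x}+\norm{F}_{L^1_tH^2_x}$, uniformly in $V$. It also belongs to $L^r_t\dot H^s_x$ if $r\ge1$ and $0<r(s-2)<2$.
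\end{lem}

\begin{proof}
The operator $e^{ta\Delta}$ multiplies the $k$-th mode by a number of modulus $e^{-\lambda\omega t/2}\le1$. For $k\ne0$, we have
\[
\int_0^\infty\omega e^{-\lambda\omega t}\,dt=\frac1\lambda,\qquad
\omega^{\frac{s-2}2}e^{-\lambda\omega t/2}\lesssim_s t^{-\frac{s-2}2}e^{-\lambda t/4},
\]
and the last function is in $L^r(0,\infty)$. By Plancherel's theorem,
\[
\norm{e^{ta\Delta}f}_{L^\infty_tH^2_x}+\norm{\nabla e^{ta\Delta}f}_{L^2_tH^2_x}+\norm{e^{ta\Delta}f}_{L^r_t\dot H^s_x}\lesssim_{r,s}\norm{f}_{H^2_x}.
\]
The case $r=1$, $s=\frac{15}4$ also bounds $\norm{\Delta e^{ta\Delta}f}_{L^1_tL^\infty_x}$. Duhamel's formula
\[
\psi(t)=e^{-\int_0^tV}e^{ta\Delta}\psi_0+\int_0^te^{-\int_\tau^tV}e^{(t-\tau)a\Delta}F(\tau)\,d\tau
\]
defines a continuous $H^2$-valued function. Its scalar factors have modulus at most one, so Minkowski's inequality gives the bounds.
\end{proof}

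\begin{lem}[Stokes equation]\label{lem:stokes}
Let $f\in L^2_tL^2_x$ and $u_0\in H^1_d$. The solution of
\begin{equation}\label{stokes}
M_fD_\alpha u-\nu\Delta u=\Leray f,\qquad u(0)=u_0
\end{equation}
belongs to $\Y$, and $\norm{u}_{\Y}\le(1+M_f\nu)^{1/2}\norm{u_0}_{H^1_x}+\norm{f}_{L^2_tL^2_x}$.
\end{lem}

\begin{proof}
The $k$-th coefficient solves $M_fD_\alpha\hat u+\nu\omega\hat u=\widehat{\Leray f}$. It is orthogonal to $k$, and it lies in $H^1(0,\infty)$ because $\alpha>0$. Squaring the equation gives
\[
M_f^2\abs{D_\alpha\hat u}^2+\nu^2\omega^2\abs{\hat u}^2+M_f\nu\omega\Big(\frac{d}{dt}\abs{\hat u}^2+2\alpha\abs{\hat u}^2\Big)=\abs{\widehat{\Leray f}}^2 .
\]
Integrating in $t$ and summing in $k$, we find $\norm u_{\Y}^2\le\norm{u_0}_{H^1_x}^2+M_f\nu\norm{\nabla u_0}_{L^2_x}^2+\norm f_{L^2_tL^2_x}^2$.
\end{proof}

The third lemma is a special case of the theory in~\cite{DL}.

\begin{lem}[Transport equation]\label{lem:transport}
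Let $v\in\Y$, $g\in L^1_tL^\infty_x$, and $n_0\in L^\infty$. The problem
\begin{equation}\label{transport}
\partial_tn+\nabla\cdot(nv)=g,\qquad n(0)=n_0
\end{equation}
has a bounded distributional solution, unique on each $Q_T$. It belongs to $C([0,\infty);L^s)$ for $1\le s<\infty$, and
\begin{equation}\label{maxprinciple}
\operatorname{ess\,inf}n_0-\norm g_{L^1_tL^\infty_x}\le n\le\operatorname{ess\,sup}n_0+\norm g_{L^1_tL^\infty_x}.
\end{equation}
If $(v_j,g_j)$ is bounded in $\Y\times L^1_tL^\infty_x$ and tends to $(v,g)$ in $L^1(Q_T)$, then the corresponding solutions $n_j$ with datum $n_0$ tend to $n$ in $L^2(Q_T)$.
\end{lem}

\begin{proof}
Mollify $v$, $g$, and $n_0$, solve along characteristics, and take a weak-$*$ limit. This gives a solution satisfying~\eqref{maxprinciple}.

Now let $n$ be any bounded solution on $Q_T$. Denote by a superscript $\veps$ the convolution in $x$ with a standard mollifier $\veps^{-3}\eta(\cdot/\veps)$. Then $\partial_tn^\veps+v\cdot\nabla n^\veps=h_\veps$, where
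\[
h_\veps(x)=g^\veps(x)+\int n(x-\veps y)\,\frac{v(x)-v(x-\veps y)}{\veps}\cdot\nabla\eta(y)\,dy .
\]
The first two factors in the integrand converge in $L^2(Q_T)$ to $n$ and $(y\cdot\nabla)v$, with norms bounded uniformly for $y\in\operatorname{supp}\eta$. Therefore $h_\veps\to g-n\nabla\cdot v=g$ in $L^1(Q_T)$. Since $\nabla\cdot v=0$, the chain rule yields
\[
\sup_{t\le T}\norm{n^\veps-n^{\veps'}}_{L^1_x}\le\norm{n_0^\veps-n_0^{\veps'}}_{L^1_x}+\norm{h_\veps-h_{\veps'}}_{L^1(Q_T)}.
\]
Thus $n$ is continuous in $L^1$, and, being bounded, in $L^s$ for all $s<\infty$. Multiplying the equation for $n^\veps$ by $2n^\veps$ and passing to the limit, we obtain
\begin{equation}\label{L2identity}
\norm{n(t)}_{L^2_x}^2=\norm{n_0}_{L^2_x}^2+2\int_{Q_t}gn .
\end{equation}
Applied to the difference of two solutions, this proves uniqueness.

Finally, the $n_j$ are uniformly bounded, and each weak-$*$ limit point solves~\eqref{transport} on $Q_T$. Hence $n_j\to n$ weakly-$*$. By~\eqref{L2identity}, $\norm{n_j(t)}_{L^2_x}\to\norm{n(t)}_{L^2_x}$ for every $t\le T$. So the $L^2(Q_T)$ norms converge, and the convergence is strong.
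\end{proof}

\section{Estimates and construction of the solution}\label{sec:proof}

\subsection{The fixed point map}
Let $0<R\le1$ be a number to be fixed in Lemma~\ref{lem:invariant}, and assume~\eqref{small} with $\veps_0:=R^4$. Set
\[
K:=\{(\phi,v):\ \norm\phi_{\X}\le R,\ v\in\Y,\ \norm v_{\Y}\le R\}.
\]
Given $(\phi,v)\in K$, let $B$, $\Gamma$, and $J$ be as in~\eqref{CPL} and~\eqref{GammaJ}, with $(\phi,v)$ in place of $(\psi,u)$. We define $\Lambda(\phi,v):=(\psi,u)$ in three steps.
\begin{enumerate}
\item Put $\rho:=n-\abs\phi^2$, where $n$ solves~\eqref{transport} with
\[
n_0:=\rho_0+\abs{\psi_0}^2,\qquad g:=v\cdot\nabla\abs\phi^2-\Im(\bar\phi\Delta\phi).
\]
\item Let $\psi$ solve~\eqref{heat} with $V:=2a\mu\abs{\mean\phi}^p$ and
\[
F:=-\frac\lambda2\abs v^2\phi-i\lambda v\cdot\nabla\phi-2a\mu N,\qquad N:=\big(\abs\phi^p-\abs{\mean\phi}^p\big)\phi .
\]
\item Let $u$ solve~\eqref{stokes} with
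\[
f:=(M_f-\rho)D_\alpha v-G,\qquad G:=\rho v\cdot\nabla v+\Gamma v+J.
\]
\end{enumerate}

\subsection{Nonlinear estimates}

\begin{lem}[Invariance of $K$]\label{lem:invariant}
If $R$ is small enough, depending only on the parameters, then $\Lambda$ is well defined and maps $K$ into $K$. Moreover, for all $(\phi,v)\in K$, we have $m_f\le\rho\le M_f$ and
\begin{gather}
\norm g_{L^1_tL^\infty_x}+\norm F_{L^1_tH^2_x}+\norm G_{L^2_tL^2_x}\lesssim R^2,\label{quadratic}\\
\norm{B\phi}_{L^\infty_tL^2_x}+\norm g_{L^\infty_tL^2_x}+\norm F_{L^\infty_tL^2_x}\lesssim R.\label{crude}
\end{gather}
\end{lem}

\begin{proof}
By~\eqref{Yembed} and Sobolev embedding, $\norm\phi_{L^\infty_tL^\infty_x}\lesssim R$, and both $v$ and $\nabla\phi$ have norm $\lesssim R$ in $L^\infty_tL^4_x\cap L^2_tL^\infty_x$. H\"older's inequality then gives~\eqref{crude}.

\emph{The continuity equation.} We have
\[
\norm g_{L^1_tL^\infty_x}\le\norm\phi_{L^\infty_tL^\infty_x}\big(2\norm v_{L^2_tL^\infty_x}\norm{\nabla\phi}_{L^2_tL^\infty_x}+\norm{\Delta\phi}_{L^1_tL^\infty_x}\big)\lesssim R^2 .
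\]
By~\eqref{maxprinciple}, $m_i-C_1R^2\le\rho\le M_i+C_1R^2$ for a constant $C_1$. We require $C_1R^2\le m_i-m_f$, so that $m_f\le\rho\le M_f$.

\emph{The Schr\"odinger equation.} Fix $t$, and let $A:=\norm{\phi(t)}_{L^\infty_x}$. The map $z\mapsto\abs z^pz$ is $C^1$ on $\R^2$. Its differential is homogeneous of degree $p\ge1$ and smooth away from the origin. On $\{\abs z\le A\}$, the differential is therefore bounded by $CA^p$ and has Lipschitz constant at most $CA^{p-1}$. Since $\abs{\mean\phi}\le A$, it follows that
\[
\abs N\le pA^p\abs{\phi-\mean\phi},\qquad\abs{\Delta N}\lesssim A^p\abs{\Delta\phi}+A^{p-1}\abs{\nabla\phi}^2\qquad\text{a.e.}
\]
As $\norm{\phi-\mean\phi}_{L^2_x}+\norm{\nabla\phi}_{L^4_x}\lesssim\norm{\Delta\phi}_{L^2_x}$, we get $\norm N_{H^2_x}\lesssim\norm\phi_{H^2_x}^p\norm{\Delta\phi}_{L^2_x}$. Using that $H^2$ is an algebra for the other two terms, we arrive at
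\[
\norm F_{L^1_tH^2_x}\lesssim\norm v_{L^2_tH^2_x}^2\norm\phi_{L^\infty_tH^2_x}+\norm v_{L^2_tH^2_x}\norm{\nabla\phi}_{L^2_tH^2_x}+\norm\phi_{L^\infty_tH^2_x}^p\norm{\Delta\phi}_{L^1_tL^2_x}\lesssim R^2 .
\]

\emph{The Navier--Stokes equation.} By~\eqref{crude} and the bound on $\rho$,
\[
\norm G_{L^2_tL^2_x}\lesssim\norm v_{L^2_tL^\infty_x}\norm{\nabla v}_{L^\infty_tL^2_x}+\big(\norm{\phi v}_{L^2_tL^\infty_x}+\norm{\nabla\phi}_{L^2_tL^\infty_x}\big)\norm{B\phi}_{L^\infty_tL^2_x}\lesssim R^2 .
\]
Also, $0\le M_f-\rho\le M_f-m_f$ and $\norm{D_\alpha v}_{L^2_tL^2_x}\le R/M_f$.

Since $\norm{\psi_0}_{H^2_x}$ and $\norm{u_0}_{H^1_x}$ are at most $R^2$, Lemmas~\ref{lem:heat} and~\ref{lem:stokes} now give
\[
\norm\psi_{\X}\le C_2R^2,\qquad\norm u_{\Y}\le\Big(1-\frac{m_f}{M_f}\Big)R+C_2R^2
\]
for a constant $C_2$. Both are at most $R$ if $C_2R\le m_f/M_f$.
\end{proof}

From now on $R$, and with it $\veps_0$, is fixed.

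\subsection{Compactness and continuity}

\begin{lem}[Existence of a fixed point]\label{lem:fixed}
The map $\Lambda$ has a fixed point in $K$.
\end{lem}

\begin{proof}
We apply Schauder's theorem in $\HH:=L^2((0,\infty)\times\T^3,e^{-t}\,dt\,dx;\,\C\times\R^3)$. Since $K$ is bounded in $L^\infty_tL^2_x$, a sequence in $K$ converges in $\HH$ if and only if it converges in $L^2(Q_T)$ for every $T$.

The set $K$ is nonempty and convex. To see that it is closed, take a convergent sequence, and pass to a subsequence converging in $L^2_x$ for a.e.\ $t$. The spatial norms in $\norm\cdot_{\X}$ are lower semicontinuous on $L^2_x$, so the bound in $\X$ passes to the limit by Fatou's lemma. The bound in $\Y$ does so by weak compactness.

By~\eqref{heat} and~\eqref{crude}, $\partial_t\psi$ is bounded in $L^\infty_tL^2_x$, uniformly over $K$. Together with~\eqref{Yembed}, this shows that $\Lambda(K)$ is bounded in $H^1(Q_T)$ for every $T$. By Rellich's theorem and a diagonal argument, $\Lambda(K)$ is relatively compact in $\HH$.

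For continuity, it is now enough to show that if $(\phi_j,v_j)\to(\phi,v)$ and $\Lambda(\phi_j,v_j)\to(\psi,u)$ in $\HH$, with $(\phi_j,v_j)\in K$, then $(\psi,u)=\Lambda(\phi,v)$. We fix $T$ and pass to subsequences freely. Interpolation with the bounds defining $K$ gives
\[
\phi_j\to\phi\ \text{ in }L^2_{[0,T]}H^2_x,\qquad v_j\to v\ \text{ in }L^2_{[0,T]}H^1_x .
\]
We may thus assume that $V_j\to V$, $F_j\to F$, and $g_j\to g$ a.e.\ in $Q_T$; the $V_j$ are uniformly bounded. Recall that a sequence which is bounded in $L^2(Q_T)$ and converges a.e.\ converges strongly in $L^1(Q_T)$ and weakly in $L^2(Q_T)$. By~\eqref{crude}, this applies to $F_j$ and $g_j$. Lemma~\ref{lem:transport} then gives $n_j\to n$ in $L^2(Q_T)$, so we may assume that $\rho_j\to\rho$ and $G_j\to G$ a.e. By~\eqref{quadratic}, $G_j\to G$ weakly in $L^2(Q_T)$. Since the $\rho_j$ are uniformly bounded and $D_\alpha v_j\to D_\alpha v$ weakly in $L^2(Q_T)$, we conclude that $f_j\to f$ weakly in $L^2(Q_T)$.

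Finally, $\Lambda(\phi_j,v_j)\to(\psi,u)$ weakly in $H^1(Q_T)$, which preserves the initial values. Hence $(\psi,u)$ solves~\eqref{heat} and~\eqref{stokes} on $Q_T$, with the $V$, $F$, and $f$ determined by $(\phi,v)$. By uniqueness for these linear problems, $(\psi,u)=\Lambda(\phi,v)$.
\end{proof}

\subsection{Superfluid mass}
The next lemma plays no part in the construction. It is needed only for the last sentence of Theorem~\ref{thm:main} and for Remark~\ref{rem:compare}. The upper bound is that of~\cite[Lemma~3.1]{JJK2}.

\begin{lem}[Sharp decay of the mass]\label{lem:mass}
Let $(\psi,u,\rho)$ be a global weak solution with $\psi\in C([0,\infty);H^2)$, $u\in C([0,\infty);H^1_d)$, and $\rho\ge m_f$. Then $S(t):=\norm{\psi(t)}_{L^2_x}^2$ satisfies
\begin{equation}\label{massdecay}
S(t)\le S(0)\big(1+p\lambda\mu S(0)^{p/2}\,t\big)^{-2/p}.
\end{equation}
If $\psi_0$ is a nonzero constant, $u_0=0$, and~\eqref{energy} holds for a.e.\ $t$, then~\eqref{massdecay} is an equality. In that case, $\psi\notin L^2_tL^2_x$ when $p\ge2$.
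\end{lem}

\begin{proof}
By~\eqref{weakpsi}, $\partial_t\psi\in L^\infty_{[0,T]}L^2_x$ for all $T$, so~\eqref{localmass} holds. Integrating it in $x$, we get $S'=-2\lambda b$, where
\begin{equation}\label{coercive}
b:=\Re\int_{\T^3}\bar\psi B\psi=\frac12\norm{(-i\nabla-u)\psi}_{L^2_x}^2+\mu\norm\psi_{L^{p+2}_x}^{p+2}\ge\mu S^{1+p/2}
\end{equation}
by Jensen's inequality. This implies~\eqref{massdecay}.

Next, let $W:=\frac{2\mu}{p+2}S^{1+p/2}$. From $S\norm{B\psi}_{L^2_x}^2\ge b^2\ge\mu S^{1+p/2}b$, we obtain $2\lambda\norm{B\psi}_{L^2_x}^2\ge-W'$. For the given data $E(0)=W(0)$, so~\eqref{energy} yields $E(t)\le W(t)$ for a.e.\ $t$. But the last term of $E$ is already at least $W$. Hence $u=0$ and $\nabla\psi=0$, and equality holds in~\eqref{coercive} and~\eqref{massdecay}.
\end{proof}

\subsection{Recovering the equations and the energy equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
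Let $(\psi,u)$ be the fixed point from Lemma~\ref{lem:fixed}, and let $\rho=n-\abs\psi^2$ be the associated density. Lemma~\ref{lem:invariant} gives $m_f\le\rho\le M_f$. We obtain~\eqref{regpsi} from Lemma~\ref{lem:heat} with $r=1+\delta$ and $s=\frac72+\delta_1$, \eqref{regu} from $u\in\Y$, and~\eqref{regrho} from Lemma~\ref{lem:transport}.

\emph{The equations.} At a fixed point, \eqref{heat} is~\eqref{NLSV}. So~\eqref{NLS} holds in $L^\infty_tL^2_x$, which gives~\eqref{weakpsi} and~\eqref{localmass}. The latter says that
\[
\partial_t\abs\psi^2+\nabla\cdot(\abs\psi^2u)=g-\Gamma .
\]
Subtracting this from~\eqref{transport}, we get~\eqref{CON} in distributions, with $\rho(0)=\rho_0$. By~\eqref{regrho}, the identity~\eqref{weakrho} holds for smooth $\sigma$. Now $\rho$ is bounded, $u\in L^2_tL^\infty_x$, and $\Gamma\in L^1_{[0,T]}L^\infty_x$ because $(\psi,u)\in K$. By approximation, \eqref{weakrho} therefore holds whenever
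\[
\sigma,\ \partial_t\sigma,\ \nabla\sigma\in L^2_{[0,T]}L^1_x .
\]
This class contains $H^1(Q_T)$. Since $H^1(Q_T)\subset C([0,T];L^2)$, it also contains all products of two functions in $H^1(Q_T)$.

In~\eqref{stokes}, the terms $M_fD_\alpha u$ cancel at a fixed point, leaving
\begin{equation}\label{nonconservative}
\Leray\big(\rho\,\partial_tu+\rho u\cdot\nabla u+\Gamma u+\alpha\rho u+J\big)=\nu\Delta u\qquad\text{in }L^2_tL^2_x .
\end{equation}
Taking $\sigma=u\cdot\Phi$ in~\eqref{weakrho} and using~\eqref{nonconservative} tested with $\Phi$, we obtain~\eqref{weaku}. Thus $(\psi,u,\rho)$ is a global weak solution.

\emph{The energy equality.} Taking $\sigma=\frac12\abs u^2$ in~\eqref{weakrho} and testing~\eqref{nonconservative} with $u$, we see that the kinetic energy is locally absolutely continuous, with
\begin{equation}\label{kinetic}
\frac d{dt}\,\frac12\norm{\sqrt\rho\,u}_{L^2_x}^2=-\nu\norm{\nabla u}_{L^2_x}^2-\alpha\norm{\sqrt\rho\,u}_{L^2_x}^2-\int_{\T^3}\Big(\frac12\Gamma\abs u^2+J\cdot u\Big).
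\end{equation}
So is the rest of $E$, because $\psi\in L^\infty_tH^2_x$ and $\partial_t\psi\in L^\infty_tL^2_x$. Put
\[
w:=-\frac12\Delta\psi+\mu\abs\psi^p\psi=B\psi-\frac12\abs u^2\psi-iu\cdot\nabla\psi .
\]
Then $\partial_t\psi=-iw-\lambda B\psi$, and
\begin{align*}
\frac d{dt}\Big(\frac12\norm{\nabla\psi}_{L^2_x}^2+\frac{2\mu}{p+2}\norm\psi_{L^{p+2}_x}^{p+2}\Big)
&=2\Re\int_{\T^3}\bar w\,\partial_t\psi=-2\lambda\Re\int_{\T^3}\bar w\,B\psi\\
&=-2\lambda\norm{B\psi}_{L^2_x}^2+\int_{\T^3}\Big(\frac12\Gamma\abs u^2+J\cdot u\Big).
\end{align*}
Adding~\eqref{kinetic} and integrating in time gives~\eqref{energy}.

Finally, if $p<2$, then the right side of~\eqref{massdecay} is integrable on $(0,\infty)$. Together with $\nabla\psi\in L^2_tH^2_x$, this shows that $\psi\in L^2(0,\infty;H^3)$.
\end{proof}

\end{document}
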